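# Reconstructing compact spaces: beyond metrizability, and the number of reconstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gartside, Pitz and Suabedissen proved that a compact metrizable space is non-reconstructible if and only if it has a universal sequence of clopen sets. We prove the "if" direction for all compact Hausdorff spaces. We prove the equivalence for a class containing all Eberlein and Gul'ko compacta and all first countable compacta with a metrizable component. The equivalence fails for first countable Corson compacta, by a ZFC construction of a non-reconstructible continuum. We also answer their question on the number of reconstructions other than the space itself: for compact metrizable spaces the possible values are exactly $0,1,2,\dots,\aleph_0$.

## 1. Introduction

Compact spaces are Hausdorff, and a continuum is a connected compact space. Spaces to be reconstructed have at least three points. Write $X-x$ for $X\setminus\{x\}$.

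A *card* of $X$ is a space homeomorphic to some $X-x$. A *reconstruction* of $X$ is a space with the same cards, and it is *proper* if it is not homeomorphic to $X$. Let $\nu(X)$ be the number of homeomorphism types of proper reconstructions. The space $X$ is *reconstructible* if $\nu(X)=0$.

A space has a *universal sequence* if each point $x$ is the limit of a sequence $(B^x_n)$ of pairwise disjoint non-empty clopen sets, where $B_n^x\cong B_n^y$ for all $n,x,y$.

### Previous results

The main theorem of Gartside, Pitz and Suabedissen [1, Theorem 1.1] says that a compact metrizable space is non-reconstructible if and only if it has a universal sequence. Without metrizability, the best related results known to me are these.

* A universal sequence implies non-reconstructibility of a compact space if its terms are all homeomorphic, or if certain auxiliary homeomorphisms exist [1, Theorem 5.3 and Lemma 3.3].
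* A compact space is reconstructible if some card has a maximal finite compactification. In particular, so is every continuum whose weight is less than its cardinality [2]. That paper leaves open whether the restriction on weight is needed.
* Under CH, the space $\omega^*$ is non-reconstructible (Pitz [4]).

Question 1.2 of [1] asks whether a compact space can have $\nu(X)>1$, and what the largest value of $\nu$ is on compact metrizable spaces. Problem 1.3 asks for a characterisation of the reconstructible (first countable) compact spaces.

### New results

Call $x\in X$ an *$n$-fork* if it has an open neighbourhood $U$ such that $U-x$ is the union of disjoint open sets $U_1,\dots,U_n$, where each $U_i\cup\{x\}$ contains a non-degenerate continuum through $x$. This is a variant of "locally $n$-separating" in [2]. Call $X$ *tame* if, for some $n$, some point is not an $n$-fork.

Recall the standard hierarchy of compact spaces [7]:
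$$\text{metrizable}\subset\text{Eberlein}\subset\text{Gul'ko}\subset\text{Corson}.$$

**Theorem A.** *Let $X$ be compact.*

1. *If $X$ has a universal sequence, then $X$ is non-reconstructible.*
2. *The converse holds if $X$ is tame and has a $G_\delta$ point.*
3. *If some component of $X$ is Gul'ko compact, then $X$ is tame.*

*Hence the characterisation of [1] holds for every Gul'ko compact space, and for every first countable compact space with at least one metrizable component.*

**Theorem B.** *If $X$ is compact metrizable, then every proper reconstruction of $X$ is a card of $X$, and $\nu(X)\le\aleph_0$. Each of the values $0,1,2,\dots,\aleph_0$ occurs.*

**Theorem C.**

1. *There is a first countable Corson continuum $K$ with $\nu(K)=\mathfrak c$. This is the largest value of $\nu$ on first countable compact spaces.*
2. *The space $K$ has no universal sequence, and $K\oplus K$ is reconstructible.*
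3. *For every cardinal $\kappa$, some continuum has at least $\kappa$ pairwise non-homeomorphic reconstructions.*

Theorems B and C answer both parts of Question 1.2 of [1], and the question on continua from [2]. Theorem A solves Problem 1.3 for tame first countable spaces. I do not give a criterion for non-tame spaces. Theorem C shows that no such criterion can be local, since $K$ and $K\oplus K$ are locally homeomorphic.

Tameness cannot be dropped from Theorem A(2), by Theorem C. Under CH the $G_\delta$ point cannot be dropped either, since $\omega^*$ is tame and has no non-trivial convergent sequences.

### Conventions

We write $\alpha L=L\cup\{\infty\}$ for the one-point compactification. Two points have the same *germ* if they have open neighbourhoods that are homeomorphic as pointed spaces.

We use two classical facts [10, §6.1]. In a compact space, each component has a base of clopen neighbourhoods. In a continuum, each component of a proper closed subset meets the boundary of that subset ("boundary bumping").

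If $A$ is compact, $L$ is locally compact and $f:L\to A$ is continuous, let $A\cup_fL$ be the compact subspace
$$(A\times\{\infty\})\cup\{(f(y),y):y\in L\}$$
of $A\times\alpha L$. We identify it with the disjoint union of the sets $A$ and $L$. The set $L$ is open, and $\mathrm{id}\cup f$ is a retraction onto $A$.

## 2. Universal sequences: Theorem A(1) and (2)

**Lemma 2.1.** *Let $Z$ be a proper reconstruction of a compact space $X$. Then $Z$ is locally compact, Hausdorff and non-compact. The spaces $X$ and $Z$ have the same germs and no isolated points. For each $x\in X$ there are $z\in Z$ and a homeomorphism $X\to\alpha Z/\{z,\infty\}$ taking $x$ to the identified point.*

*Proof.* By [3, Theorems 3.1 and 5.1], $Z$ is Hausdorff and $X$ has no isolated points. Cards are open subspaces, so $X$ and $Z$ have the same germs. Hence $Z$ is locally compact without isolated points.

The space $X$ is the one-point compactification of each of its cards. If $Z$ were compact, the same would hold for $Z$, giving $Z\cong X$. Finally, if $X-x\cong Z-z$, take one-point compactifications. ∎

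A sequence $(T_n)$ of non-empty compact spaces *occurs at* $x\in X$ if, for some $N$, there are pairwise disjoint clopen copies of the $T_n$, $n\ge N$, that miss $x$ and converge to $x$. It is *universal in $X$* if it occurs at every point. In that case every non-empty open set contains pairwise disjoint clopen copies of all but finitely many $T_n$. Universality is preserved by passing to a subsequence, and by replacing terms with non-empty clopen subsets.

The next observation is from the proof of [1, Proposition 3.1].

**Lemma 2.2.** *A compact space $X$ has a universal sequence if and only if some sequence is universal in $X$.*

*Proof.* One direction is clear. Let $(T_n)$ be universal in $X$. Choose non-empty open sets $U,U'$ with disjoint closures, and $N$ such that each contains pairwise disjoint clopen copies of all $T_n$, $n\ge N$. A given point $x$ lies outside one of the closures, say $\overline U$. Almost all of the copies converging to $x$ miss $U$. For the remaining $n\ge N$, use the copies in $U$. ∎

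The key step is a telescoping argument in the style of the Eilenberg swindle.

**Lemma 2.3.** *Let $F_0\supsetneq F_1\supsetneq\cdots$ be clopen subsets of a compact space $F_0$, and let $F_\infty=\bigcap_kF_k$. Suppose $(F_k)$ occurs at a point $y$ of a compact space $Y$.*

1. $(Y-y)\oplus F_0\cong(Y-y)\oplus(F_0\setminus F_\infty)$.
2. *If $F_0$ is a clopen subset of $Y$ and $y\notin F_\infty$, then $Y-y\cong (Y\setminus F_\infty)-y$.*

*Proof.* The copies converging to $y$ form a locally finite family of clopen sets in $Y-y$. So $Y-y\cong Y'\oplus\bigoplus_{k>m}F_k$ for some $m$ and some space $Y'$. Now
$$F_m\oplus\bigoplus_{k>m}F_k\;\cong\;\bigoplus_{k\ge m}\big((F_k\setminus F_{k+1})\oplus F_{k+1}\big)\;\cong\;(F_m\setminus F_\infty)\oplus\bigoplus_{k>m}F_k .$$
Adding $Y'\oplus(F_0\setminus F_m)$ to both sides gives (1). For (2), choose $m$ with $y\notin F_m$, and apply (1) to $(F_k)_{k\ge m}$ and $Y\setminus F_m$. ∎

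**Proof of Theorem A(1).** Let $(T_n)$ be universal in $X$. Recursively choose clopen sets $F_0\supsetneq F_1\supsetneq\cdots$ with $F_k\cong T_{n_k}$ and $n_0<n_1<\cdots$. Then $(F_k)$ is universal in $X$.

The space $Z=X\setminus F_\infty$ is not compact, and $X-x\cong Z-x$ for all $x\in Z$ by Lemma 2.3(2). It remains to show that $X-x$ is a card of $Z$ when $x\in F_\infty$. For some $m\geq1$, the set $X\setminus F_1$ contains a clopen copy of $F_m$. Interchanging $F_m$ with this copy gives a homeomorphism of $X$ that takes $x$ to a point $x'\in Z$. Hence $X-x\cong X-x'\cong Z-x'$. ∎

*Remark.* Theorem 6.1 of the arXiv version of [3] asserts that a compact space with both a $G_\delta$ point and a non-$G_\delta$ point is reconstructible. The one-point compactification of a sum of $\aleph_1$ Cantor sets is a counterexample, already by [1, Theorem 5.3]. We do not use that assertion.

Theorem A(2) follows from Lemma 2.2 and the next lemma.

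**Lemma 2.4.** *Let $X$ be a tame compact space with a $G_\delta$ point. Every proper reconstruction $Z$ of $X$ is a sum $\bigoplus_{n\in\mathbb N}T_n$ of non-empty compact spaces. For any such decomposition, $(T_n)$ is universal in $X$.*

*Proof.* Lemma 2.1, applied at a $G_\delta$ point, shows that $\infty$ is a $G_\delta$ point of $\alpha Z$.

By the same lemma, each germ of $X$ is the wedge of a germ of $X$ with the germ of $\infty$ in $\alpha Z$. By induction, for each $n$, every $x\in X$ has an open neighbourhood that is a wedge at $x$ of $n+1$ spaces, $n$ of which are open neighbourhoods of $\infty$.

Suppose the component of $\infty$ were non-degenerate. By boundary bumping, each neighbourhood of $\infty$ would contain a non-degenerate continuum through $\infty$. Every point of $X$ would then be an $n$-fork for all $n$, contrary to tameness.

So $\{\infty\}$ is a $G_\delta$ component. It therefore has a countable base of clopen neighbourhoods, which gives the decomposition. In $\alpha Z/\{z,\infty\}$, the sets $T_n$ not containing $z$ are clopen and converge to the identified point. By Lemma 2.1, $(T_n)$ occurs at every point of $X$. ∎

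## 3. Gul'ko continua: Theorem A(3)

A compact space $K$ is *Gul'ko* if $C_p(K)$, the space of continuous real functions with the pointwise topology, is a Lindelöf $\Sigma$-space. This means that it has a cover $\mathcal K$ by compact sets and a countable family $\mathcal N$ of subsets with the following property: whenever $C\in\mathcal K$ and $U\supseteq C$ is open, some $N\in\mathcal N$ satisfies $C\subseteq N\subseteq U$. We may take $\mathcal N$ closed under finite intersections.

We use three known facts about a Gul'ko compact space.

* Its closed subspaces are Gul'ko [7].
* It has a dense metrizable $G_\delta$ subspace (Gruenhage [5]). In particular it has $G_\delta$ points.
* It is *fragmentable* (Ribarska [6]; see also [7]). That is, there is a metric $d$ on its underlying set such that each non-empty subset has non-empty relatively open subsets of arbitrarily small $d$-diameter.

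A 3-fork of a space is also a 3-fork of its component. So Theorem A(3) follows from the Baire category theorem and the next result. It replaces Whyburn's countability theorem for locally 3-separating points, which underlies the argument in [1].

**Theorem 3.1.** *The 3-forks of a Gul'ko continuum $K$ form a meagre set.*

*Proof.* Suppose not. We will twice use the fact that a union of meagre sets lying in pairwise disjoint open sets is meagre.

**Step 1: a common neighbourhood.** Let $D$ be a dense $G_\delta$ subspace with a compatible metric. Let $\mathcal V_n$ be a maximal disjoint family of non-empty open sets $V$ with $\operatorname{diam}(V\cap D)<1/n$. The set $D\cap\bigcap_n\bigcup\mathcal V_n$ is comeagre. For $x$ in this set, the sets $\overline V$ with $x\in V\in\bigcup_n\mathcal V_n$ form a neighbourhood base at $x$, because $\overline V=\overline{V\cap D}$.

If such an $x$ is a 3-fork, then one of these sets $\overline V$ lies in the witnessing neighbourhood and contains none of the three witnessing continua. Hence a single $V$ works for a non-meagre set $A\subseteq V$ of 3-forks.

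Put $L=\overline V\setminus V$, and let $H(x)$ be the component of $x$ in $\overline V$. Boundary bumping gives the following.

* Every $H(x)$ meets $L$.
* For $x\in A$, the set $\overline V-x$ is partitioned into relatively open sets $E^1_x,E^2_x,E^3_x$. Each $E^i_x\cup\{x\}$ is compact and contains a continuum joining $x$ to $L$.

**Step 2: a common component.** The relation $\{(x,a)\in\overline V\times L:a\in H(x)\}$ is closed and projects onto $\overline V$. Let $R$ be a minimal closed subset of it that still projects onto $\overline V$. Write $R(x)$ and $R(W)$ for the images of points and sets under $R$.

We first show, by the usual argument for minimal set-valued maps, that $R(x)$ is a singleton for all $x\in V$ outside a meagre set. Let $W\subseteq V$ be non-empty and open, and let $\varepsilon>0$. Choose an open $G\subseteq L$ such that $G\cap R(W)$ is non-empty and has $d$-diameter less than $\varepsilon$. By minimality, the projection of $R\setminus(W\times G)$ omits a non-empty open set $W'\subseteq W$. Then $R(W')\subseteq G\cap R(W)$. So the open sets whose images have diameter less than $\varepsilon$ have dense union in $V$, and the assertion follows.

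Let $O$ be the union of the interiors of the components of $\overline V$. Take $x\in A\setminus\overline O$ and $i\le3$. Every neighbourhood of $x$ contains a point $x'\in E^i_x\setminus H(x)$. The connected set $H(x')$ misses $x$, so $R(x')$ lies in the compact set $E^i_x\cap L$. Since $R$ is closed, $R(x)$ meets $E^i_x$. This holds for each $i$, so $R(x)$ is not a singleton.

Thus $A\setminus\overline O$ is meagre, and so is $A\setminus O$. After shrinking $A$, we may assume that it lies in a single component $H$ and is still non-meagre.

**Step 3: a chain of clopen sets.** Put $L'=H\cap L$ and fix $o\in L'$. For $x\in A$, choose $i$ with $o\notin E^i_x$, and let $E_x=E^i_x\cap H$. Then $x\in\overline{E_x}$, and $E_x$ is clopen in $H-x$. Since $H$ is connected, both $E_x\cup\{x\}$ and $H\setminus E_x$ are connected.

Let $x,y\in A$ be distinct. Suppose $y\in E_x$. Then the connected set $H\setminus E_x$ lies in the piece $E^i_y$ that contains $o$. The traces on $H$ of the other two pieces lie in $E_x$, and both meet $L'$. Hence $E_y\cap L'\subsetneq E_x\cap L'$.

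If instead $y\notin E_x$ and $x\notin E_y$, then the connected set $E_x\cup\{x\}$ misses $E_y$. We have proved:

$(*)$ If $x\ne y$ and $E_x\cap E_y\neq\emptyset$, then one of $E_x\cap L'$, $E_y\cap L'$ properly contains the other.

Let $f_x\in C_p(L')$ be the indicator function of $E_x\cap L'$, and fix $\mathcal K,\mathcal N$ for $C_p(L')$. For $N\in\mathcal N$, put
$$A_N=\{x\in A:f_x\in N\},\qquad O_N=\operatorname{int}\overline{A_N}\subseteq H.$$
Let $G_{N,m}$ be the open set of points of $O_N$ that lie in $E_x$ for at least $m$ different $x\in A_N$.

This set is dense in $O_N$. Indeed, a non-empty open $W\subseteq O_N$ contains some $x_1\in A_N$. The non-empty open set $W\cap E_{x_1}$ misses $x_1$ and contains some $x_2\in A_N$, and so on. Consequently every $A_N\setminus G_{N,m}$ is nowhere dense.

Choose $x_*\in A$ outside these countably many sets, and choose $C\in\mathcal K$ containing $f_{x_*}$. Take $N_1\supseteq N_2\supseteq\dots\supseteq C$ in $\mathcal N$ such that every neighbourhood of $C$ contains some $N_k$. Then $x_*\in G_{N_k,m}$ for all $k,m$. So there are distinct points $x_k\in A_{N_k}$ with $x_*\in E_{x_k}$.

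By $(*)$, we may pass to a subsequence along which the sets $E_{x_k}\cap L'$ are strictly monotone. Each neighbourhood of the compact set $C$ contains almost all $f_{x_k}$, so these functions have a cluster point in $C$. That cluster point is their pointwise limit. But the limit of a strictly monotone sequence of clopen subsets of a compact space is not clopen. This is a contradiction. ∎

## 4. Metrizable spaces: Theorem B

**Lemma 4.1.** *A sequence $(T_n)$ of non-empty compact spaces is universal in a compact metrizable space $Y$ if every non-empty open set contains pairwise disjoint clopen copies of almost all $T_n$.*

*Proof.* The space $Y$ has no isolated points. Given $y$, choose disjoint non-empty open sets $G_j\subseteq Y-y$ converging to $y$. For sufficiently large $N_1<N_2<\cdots$, place disjoint copies of the $T_n$ with $N_j\le n<N_{j+1}$ inside $G_j$. ∎

Call a point *recurrent* if it has a strictly decreasing base of clopen neighbourhoods that is universal in the ambient space.

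### 4.1 The upper bound

Let $X$ be compact, metrizable and non-reconstructible. In the proof of Theorem A(1) we can arrange $\operatorname{diam}F_k\to0$, as in [1, Lemma 4.4]. So $X$ has a recurrent point $r$, with base $(F_k)$.

Let $Z$ be a proper reconstruction. It has the same germs as $X$, and by Lemma 2.4 it is a countable sum of compact spaces. Hence $\alpha Z$ is metrizable, and $(F_k)$ is universal in $\alpha Z$ by Lemma 4.1. Choose $z\in Z$ with the germ of $r$. Lemma 2.3(2), applied at $\infty\in\alpha Z$, gives $Z\cong Z-z$. Thus $Z$ is a card of $X$.

Let $S$ be the set of $x\in X$ such that $X-x$ is a reconstruction of $X$. Let $S_k$ be the set of $x\in S$ whose germ is not the germ of any point of $F_k$.

For $x\in S$, Lemma 2.4 gives $X-x=\bigoplus_nT_n$ with $(T_n)$ universal in $X$. So some deleted neighbourhood $\bigcup_{n\ge N}T_n$ of $x$ is homeomorphic to an open subset of $F_k$. This deleted neighbourhood misses $S_k$. Hence $S_k$ is discrete, and therefore countable.

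Now let $x\in S\setminus\bigcup_kS_k$ with $x\neq r$. Then $x$ has a strictly decreasing clopen base whose $k$th member is homeomorphic to a clopen subset of $F_k$. So $x$ is recurrent. Two applications of Lemma 2.3(2) give
$$X-x\cong X\setminus\{x,r\}\cong X-r .$$
Therefore $\nu(X)\le\aleph_0$.

### 4.2 An auxiliary space

The following construction is modelled on [1, §§6.3 and 6.5]. Fix $m\ge1$. For integers $k>n\ge0$, define a space $E_n$ and a finite list $D_{n,k}$ of points of $E_n$ as follows.

* For even $n$, let $E_n=[0,1]^{n+1}$, and let $D_{n,k}$ be $1/k$-dense in $E_n$.
* For odd $n$, let $E_n$ be a point. The list $D_{n,k}$ repeats that point $m$ times if $k$ is even, and is empty if $k$ is odd.

For a sequence $Y=(Y_k)$ of non-empty compact metrizable spaces, put $\Phi_n(Y)=E_n\cup_fL$. Here $L$ is the sum of one copy of $Y_k$ for each $k>n$ and each entry of $D_{n,k}$, and $f$ maps that copy to that entry. This operation is functorial.

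Start with singletons $Y^0_n$, and put $Y_n^{j+1}=\Phi_n(Y^j)$. The unique maps $Y^1_n\to Y^0_n$ induce bonding maps $Y^{j+1}_n\to Y^j_n$. Let $P_n=\varprojlim_jY^j_n$. The natural map $\Phi_n((P_k)_k)\to P_n$ is a continuous bijection of compact spaces. So $P_n$ consists of a *core* $E_n$ and finitely many clopen copies of $P_k$ for each $k>n$.

Let $P=P_0$. Iterating this decomposition gives a countable tree of clopen subsets of $P$, which we call *cones*. The projection $P\to Y^j_0$ is constant on each cone of depth $j$, so an infinite chain of cones intersects in one point. The components of $P$ are these points together with the cores of the cones. We record three properties.

**(P1)** *$P$ has only countably many non-degenerate components.*

**(P2)** *$(P_k)$ is universal in $P$.* Every non-empty open set contains a cone, and hence a cone $P_n$ with $n$ even. That cone contains disjoint copies of all $P_k$, $k>n$. Apply Lemma 4.1.

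**(P3)** *Every one-point component of $P$ is recurrent.* For the intersection of a chain of cones, use that chain as the base. For the core of $P_n$ with $n$ odd, there is a base consisting of copies of $P_n,P_{n+2},P_{n+4},\dots$.

Let $\mathcal C$ be the class of finite sums of copies of clopen subsets of $P$. Write $A\approx B$ if $A\oplus C\cong B\oplus C'$ for some $C,C'\in\mathcal C$. A *universal sum* is a space $\bigoplus_nT_n$ such that each $T_n\in\mathcal C$ and $(T_n)$ is universal in $P$.

Fix a recurrent point $r\in P$ with base $P=F_0\supsetneq F_1\supsetneq\cdots$. Then $R=P-r=\bigoplus_k(F_k\setminus F_{k+1})$ is a universal sum.

**Lemma 4.2.**

1. *For every $y\in P$, we have $(P-y)\oplus R\approx P-y$. If $\{y\}$ is a component, then $P-y\approx R$.*
2. *The $\approx$-classes of universal sums form an abelian group $\Gamma$ under $\oplus$, with zero element $R$.*
3. *$\Gamma$ has an element of order $m$ and an element of infinite order.*

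*Proof.* (1) The first statement is Lemma 2.3(1). If $\{y\}$ is a component, then (P3) lets us exchange the roles of $r$ and $y$. This gives $R\oplus(P-y)\approx R$.

(2) By Lemma 4.1, the termwise sum of two universal sequences is universal. So $\oplus$ is a well-defined, commutative and associative operation on $\Gamma$.

Let $S=\bigoplus_nT_n$ be a universal sum. By Lemma 4.1, $(F_k)$ is universal in $\alpha S$. Lemma 2.3(1), applied at $\infty$, gives $S\oplus R\approx S$.

Since $(T_n)$ occurs at $r$, we have $R\cong S'\oplus\bigoplus_{n\ge N}T_n$ for some $N$ and some clopen $S'\subseteq R$. The space $S'\oplus R$ is a universal sum: its $k$th term can be taken to be a non-empty clopen subset of two copies of $F_k\setminus F_{k+1}$. It is an inverse of $S$, because $S\oplus S'\oplus R\approx R\oplus R\approx R$.

(3) For even $n$, let $\mu_n(A)$ be the number of components of $A$ homeomorphic to $E_n$, and put $\mu(A)=(\mu_n(A))_n$. The number $\mu_n(P_k)$ is $0$ for $k>n$ and $1$ for $k=n$. It is finite for $k<n$, by downward induction on $k$.

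Consequently, every series $\sum_{k\text{ even}}c_k\,\mu(P_k)$ with integer coefficients converges coordinatewise, and its sum determines its coefficients. Let $G$ be the group of those sums whose coefficient sequence is eventually constant, with eventual value in $m\mathbb Z$.

For odd $n$ we have $\mu(P_n)=m\sum_{k>n,\ k\text{ even}}\mu(P_k)$. So $\mu(C)\in G$ for every cone $C$. The cones separate components, so by compactness they generate the algebra of clopen sets of $P$. Any two cones are nested or disjoint, so the indicator of a clopen set is an integer combination of indicators of cones. Thus $\mu(C)\in G$ for all $C\in\mathcal C$.

Let $T=\bigoplus_{k\ge1}P_{2k}$, and write $jT$ for the sum of $j$ copies of $T$. The space $mT$ is $P_1$ with its core removed, so $mT\approx R$ by (1). It follows that $S\approx R$ implies $\mu(S)\in G$. The coefficients of $\mu(jT)$ are eventually equal to $j$, so $T$ has order exactly $m$.

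For $T'=\bigoplus_{k\ge1}P_{4k}$, the coefficients of $\mu(jT')$ eventually alternate between $0$ and $j$. So $T'$ has infinite order. ∎

Let $P\vee_y\alpha S$ be the space obtained from $P\oplus\alpha S$ by identifying $y$ with $\infty$.

**Lemma 4.3.** *Let $S=\bigoplus_nT_n$ be a universal sum, and let $y,y'$ lie in the same non-degenerate component $E$ of $P$. Then $(P\vee_y\alpha S)-y'\cong(P-y')\oplus S$.*

*Proof.* Fix a metric on $P$. For each $j\ge1$, choose points $y=y_{j,0},\dots,y_{j,l_j}=y'$ of $E$ with consecutive distances less than $1/j$.

Choose pairwise disjoint non-empty clopen sets $G_{j,i}\subseteq P\setminus E$, with $G_{j,i}$ contained in the $1/j$-ball about $y_{j,i}$. This can be done recursively. A small ball about $y_{j,i}$ misses the sets already chosen and does not contain $E$, so any cone inside it misses $E$.

Choose $N_1<N_2<\cdots$ such that each $G_{j,i}$ contains pairwise disjoint clopen copies $A_{n,i}$ of the $T_n$ with $N_j\le n<N_{j+1}$. Define a bijection $h:P\vee_y\alpha S\to P\vee_{y'}\alpha S$ by using homeomorphisms
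$$T_n\to A_{n,0}\to A_{n,1}\to\dots\to A_{n,l_j}\to T_n\qquad(N_j\le n<N_{j+1})$$
on these sets, and the identity elsewhere.

Off $E$, the permuted clopen sets form a locally finite family, so $h$ is continuous there. At stage $j$, the set $A_{n,0}$ is within $1/j$ of $y$, the set $A_{n,l_j}$ is within $1/j$ of $y'$, and the intermediate arrows move points by less than $3/j$. Also, $T_n\to y$ in the domain and $T_n\to y'$ in the range. Hence $h$ is continuous at the points of $E$.

So $h$ is a homeomorphism fixing $y'$. Delete $y'$ from both sides. ∎

### 4.3 Realising all values

The value $0$ is attained by $[0,1]$. By Lemma 4.2(3), the following proposition completes the proof of Theorem B.

**Proposition 4.4.** *For each countable subgroup $\Lambda\le\Gamma$, there is a compact metrizable space $X$ with $\nu(X)=|\Lambda|$.*

*Proof.* Choose a representative $S_\lambda$ of each $\lambda\in\Lambda$, and a point $y_E$ in each non-degenerate component $E$ of $P$. Let $\mathcal Y$ be the countable family consisting of $P$, all $\alpha S_\lambda$, and all $P\vee_{y_E}\alpha S_\lambda$. Put
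$$W=\bigoplus_{Y\in\mathcal Y}Y\times\mathbb N,\qquad X=\alpha W,\qquad Z_\lambda=X\oplus S_\lambda .$$

The space $W$ is unchanged by adding countably many summands that are clopen subsets of members of $\mathcal Y$. In particular $W\oplus S_\lambda\cong W$, and $X\oplus C\cong X$ whenever $C$ is clopen in some $Y\in\mathcal Y$. Write $A\equiv B$ if $X\oplus A\cong X\oplus B$. Then $A\approx B$ implies $A\equiv B$.

*The cards of $X$.* These are $W$ and the spaces $X\oplus(Y-x)$ with $x\in Y\in\mathcal Y$. Every such $x$ falls under one of the following cases.

* **(a)** The point $x$ has a clopen neighbourhood homeomorphic to a clopen subset of $P$, with $x$ corresponding to $y$. Then $Y-x\equiv P-y\equiv(P-y)\oplus S_0$.
* **(b)** $Y=\alpha S_\eta$ and $x=\infty$. Then $Y-x=S_\eta\equiv(P-y)\oplus S_\eta$ for every one-point component $\{y\}$ of $P$.
* **(c)** $Y=P\vee_{y_E}\alpha S_\eta$ and $x\in E$. Then $Y-x\cong(P-x)\oplus S_\eta$ by Lemma 4.3.

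So the cards of $X$ are exactly $W$ and the spaces
$$X\oplus(P-y)\oplus S_\eta\qquad(y\in P,\ \eta\in\Lambda).\tag{4.1}$$

*Each $Z_\lambda$ is a proper reconstruction.* Adding $S_\lambda$ fixes $W$ and translates $\eta$ by $\lambda$ in (4.1). So deleting points of the summand $X$ from $Z_\lambda$ yields exactly the cards of $X$. For $s\in S_\lambda$, we have $S_\lambda-s\approx(P-y)\oplus S_\lambda$ for some $y\in P$, so $Z_\lambda-s$ also has the form (4.1). Finally, $Z_\lambda$ is not compact.

*The $Z_\lambda$ are pairwise non-homeomorphic.* A homeomorphism $Z_\lambda\to Z_\eta$ restricts to a homeomorphism $S_\lambda\setminus C\to S_\eta\setminus C'$ for some compact open sets $C,C'$. These sets belong to $\mathcal C$. Hence $S_\lambda\approx S_\eta$, and $\lambda=\eta$.

*There are no others.* By §4.1 and Lemma 2.4, every proper reconstruction is a card $X-x$ where $\{x\}$ is a component of $X$.

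Suppose $W$ were a reconstruction. By Lemma 2.4 its summands would be universal in $X$. Then $P$ would contain infinitely many disjoint clopen copies of itself, contradicting $\mu_0(P)=1$.

So we are in case (b), or in case (a) with $\{y\}$ a component of $P$. In these cases $X-x$ is homeomorphic to $Z_\eta$ or to $Z_0$, respectively. ∎

## 5. Non-reconstructible continua: Theorem C

**Theorem 5.1.** *Let $(\Delta_j)_{j\in J}$ be a non-empty family of pairwise non-homeomorphic, non-empty, zero-dimensional compact spaces. There is a continuum $K$ with $\nu(K)\ge|J|$. If $|J|\le\mathfrak c$ and all $\Delta_j$ are metrizable (the "small case"), then $K$ can be taken first countable and Corson.*

We will build $K$ so that every point is joined to a fixed point $t$ by infinitely many copies of certain branches $B_j$. Detaching one end of one branch will give a reconstruction.

Attaching branches at every point is used for non-compact examples in [3, §2]. To obtain compactness we continue the process transfinitely. A real height function ensures that all chains are countable, as in Kurepa's tree of well-ordered sets of rationals. Trees without uncountable chains are also the source of well-known Corson compacta of Todorčević.

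### 5.1 The branches

Let $Q=[0,1]^{\mathbb N}$. Define *blocks*, regarded as pairwise disjoint, by
$$H_*=Q\times[0,\infty),\qquad H_j=\Delta_j\times Q\times(0,\infty)\quad(j\in J).$$
Write $|p|$ for the last coordinate of a point $p$ of a block. For each such $p$ and each $j\in J$, choose $c(p,j)\in[0,1]$. In the small case, choose $c$ injective.

Define a ray $\gamma_{p,j}$, parametrised by $s\in[0,\infty)$, in the block of $p$ as follows.

* Its $\Delta$-coordinate, if there is one, is constantly that of $p$.
* Its last coordinate is $|p|+s$.
* If $q$ is the $Q$-coordinate of $p$, then the $k$th entry of its $Q$-coordinate is
$$(1-\min(1,ks))\,q_k+\min(1,ks)\,c(p,j).$$

Thus $\gamma_{p,j}(0)=p$. For $s>0$, the $Q$-coordinate is eventually equal to $c(p,j)$. So in the small case the sets $\gamma_{p,j}((0,\infty))$ are pairwise disjoint.

A *word* is a transfinite sequence $w=((p_\xi,j_\xi,n_\xi))_{\xi<\lambda}$, with $j_\xi\in J$ and $n_\xi\in\mathbb N$, such that:

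* $p_\xi\in H_*$ if $\xi$ is zero or a limit ordinal;
* $p_{\xi+1}\in H_{j_\xi}$ whenever $\xi+1<\lambda$;
* $h(w):=\sum_{\xi<\lambda}|p_\xi|<\infty$.

Words have countable length, since $|p_{\xi+1}|>0$. If $\lambda=\xi+1$, call $w$ a *successor word of type $j_\xi$*, and put $H(w)=H_{j_\xi}$. Otherwise call $w$ a *limit word*, and put $H(w)=H_*$. The empty word counts as a limit word.

Write $v\le w$ if $v$ is an initial segment of $w$. If $v<w$ and $v$ is a successor word, then $h(v)<h(w)$.

Define
$$M=\{(w,p):w\text{ a word},\ p\in H(w)\},\qquad \pi(w,p)=h(w)+|p|,\qquad C_v=\{(w,p)\in M:v\le w\}.$$
For a successor word $v=w^\frown(p,j,n)$, put $x_v=(w,p)$.

Define $\rho_v:C_v\to H(v)$ by $\rho_v(v,p)=p$ and
$$\rho_v(x)=\gamma_{p,j}\big(\pi(x)-h(v)-|p|\big)\qquad\text{for }x\in C_{v^\frown(p,j,n)}.$$
In both cases $|\rho_v(x)|=\pi(x)-h(v)$. Next define maps $\sigma_v$ on all of $M$.

* For a successor word $v$, the map $\sigma_v:M\to\alpha H(v)$ equals $\rho_v$ on $C_v$, and has the *default value* $\infty$ elsewhere.
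* For a limit word $v$, the map $\sigma_v:M\to Q$ is the $Q$-coordinate of $\rho_v$ on $C_v$, and has the *default value* $0$ elsewhere.

Give $M$ the coarsest topology making $\pi$ and all $\sigma_v$ continuous. The definitions give:

$(\dagger)$ If $v$ extends $u$ by one term, then on $C_v\cup\{x_v\}$ the map $\sigma_u$ is a continuous function of $\pi\in[h(v),\infty)$.

In particular, for each word $w$, the map $p\mapsto(w,p)$ is continuous on $H(w)$.

**Lemma 5.2.** *$M$ is Hausdorff, and each set $\pi^{-1}[0,b]$ is compact.*

*Proof.* A successor word $v$ satisfies $v\le w$ exactly when $\sigma_v(w,p)\ne\infty$. So the maps $\sigma_v$ determine $w$, and then $\sigma_w$ and $\pi$ determine $p$. Hence $M$ is Hausdorff.

Let $\mathcal U$ be an ultrafilter on $M$ along which $\pi\to s<\infty$. Let $\mathcal S$ be the set of successor words $v$ with $C_v\in\mathcal U$ and $h(v)<s$. This is a chain. Its union is a word $w$ with $h(w)\le s$, and $\mathcal S$ consists of all successor initial segments of $w$.

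If $w$ is a successor word, then $w\in\mathcal S$, and $\rho_w$ converges along $\mathcal U$ to some $p\in H(w)$ with $|p|=s-h(w)$. If $w$ is a limit word, put $p=(\lim_{\mathcal U}\sigma_w,\ s-h(w))$. We show that $\mathcal U\to(w,p)$.

The coordinates $\pi$ and $\sigma_w$ converge correctly by the choice of $p$. So do the $\sigma_v$ with $v<w$, by $(\dagger)$.

Now let $v\not\le w$. We must show that $\sigma_v$ converges to its default value. This is clear if $C_v\notin\mathcal U$, so assume $C_v\in\mathcal U$. Then $h(v)\le s$. If $v$ were a limit word, all its successor initial segments would lie in $\mathcal S$, forcing $v\le w$. So $v$ is a successor word outside $\mathcal S$, and therefore $h(v)=s$. Thus $|\rho_v|\to0$, and $\sigma_v\to\infty$. ∎

Let $\widehat M=M\cup\{t\}$ be the one-point compactification of $M$. Increasing $|p|$ joins any point $(w,p)$ to $t$ by a path, so $\widehat M$ is a continuum.

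Let $v$ be a successor word of type $j$. The set $C_v=\sigma_v^{-1}(H(v))$ is open. If a net in $C_v$ converges to a point $x\in M$ with $\pi(x)>h(v)$, then $\sigma_v(x)\neq\infty$, so $x\in C_v$.

On the other hand, any net in $C_v$ with $\pi\to h(v)$ converges to $x_v$. To see this, check the coordinates $\sigma_u$:

* For $u<v$, use $(\dagger)$.
* For $u$ incomparable with $v$, the map $\sigma_u$ is constant on $C_v\cup\{x_v\}$.
* For $u=v$, we have $\sigma_v\to\infty$.
* For $u>v$, we have $h(u)>h(v)$, so the net eventually leaves $C_u$.

Hence the closure of $C_v$ in $\widehat M$ is the continuum $C_v\cup\{x_v,t\}$. In this closure, the sets
$$U_\varepsilon=\{x\in C_v:\pi(x)<h(v)+\varepsilon\}$$
form a base of deleted neighbourhoods of $x_v$.

The topology of $C_v\cup\{x_v\}$ is induced by $\pi-h(v)$ and the maps $\sigma_u$ with $u\ge v$. So replacing the prefix $v$ by another successor word of type $j$ induces a homeomorphism of the closures. We may therefore write
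$$(\overline B_j,r,t)=(C_v\cup\{x_v,t\},\,x_v,\,t),\qquad B_j=C_v .$$
The space $B_j$ is $\sigma$-compact.

For a pointed space, consider the sets whose trace on some deleted neighbourhood of the base point is relatively clopen. Identify two such sets if they agree on a deleted neighbourhood. The resulting Boolean algebra depends only on the germ of the base point.

**Lemma 5.3.** *For $(\overline B_j,r)$, this algebra is isomorphic to the clopen algebra of $\Delta_j$.*

*Proof.* Let $\psi:U_\varepsilon\to\Delta_j$ be the $\Delta_j$-coordinate of $\rho_v$. It is continuous and has a continuous section. It suffices to show that each fibre of $\psi$ lies in one component of $U_\varepsilon$. For then, for every $\varepsilon$, the clopen subsets of $U_\varepsilon$ are exactly the preimages of the clopen subsets of $\Delta_j$.

We show by induction on $w\ge v$ that the component of $(w,p)$ in $U_\varepsilon$ contains the connected set $\{v\}\times\{\psi(w,p)\}\times Q\times(0,\varepsilon)$. This is clear for $w=v$.

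If $w>v$ is a successor word, decreasing $|p|$ to $0$ gives a path in $U_\varepsilon$ to the point $x_w$, whose word is shorter.

If $w>v$ is a limit word, a line segment joins $(w,p)$ to $(w,(0,0))$ in $U_\varepsilon$. This last point is the limit of the points $x_u\in U_\varepsilon$, as $u$ increases through the successor words with $v<u<w$. Indeed, $h(u)\to h(w)$, the coordinates indexed by proper initial segments of $w$ converge by $(\dagger)$, and all other coordinates have their default values.

The map $\psi$ is constant throughout these steps, so the induction is complete. ∎

### 5.2 The continuum

We must also allow for the free end of a branch being attached to that same branch. For each pair $\ell=(j,y)$ with $y\in\overline B_j-r$, put
$$\overline L_\ell=\overline B_j/\{r,y\},\qquad L_\ell=\overline L_\ell-t .$$
In particular $L_{(j,t)}=B_j$.

Each $L_\ell$ is locally compact, $\sigma$-compact and non-compact. Choose a proper continuous map $\varphi_\ell:L_\ell\to[0,\infty)$ and a point $q_\ell\in Q$. In the small case there are at most $\mathfrak c$ pairs $\ell$, and we choose the $q_\ell$ distinct. Define
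$$L=\bigoplus_\ell L_\ell\times\mathbb N,\qquad f(z,n)=\big(\emptyset,(q_\ell,\varphi_\ell(z))\big)\ \ (z\in L_\ell),\qquad K=\widehat M\cup_fL .$$

The closure in $K$ of the open set $L_\ell\times\{n\}$ is obtained by adding $t$, and it is a copy of $\overline L_\ell$. So $K$ is a compact union of continua containing $t$. Hence it is a continuum.

**Lemma 5.4.** *In the small case, $K$ is first countable and Corson.*

*Proof.* For first countability it suffices to show that all points are $G_\delta$. Let $x=(w,p)\in M$. The countably many conditions $\pi(y)=\pi(x)$ and $\sigma_v(y)=\sigma_v(x)$, for $v\le w$, define a $G_\delta$ set. They force $y\in C_w$ and $\rho_w(y)=p$.

If such a $y$ differs from $x$, then $y\in C_{w^\frown(p',j,n)}$ for some $(p',j,n)$ with $p\in\gamma_{p',j}((0,\infty))$. At most one pair $(p',j)$ qualifies. Removing these countably many $\sigma$-compact sets leaves $\{x\}$. Also, $t$ is a $G_\delta$ point of $\widehat M$, since $M$ is $\sigma$-compact.

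For $x\in\widehat M$, the preimage $\{x\}\cup f^{-1}(x)$ under the retraction is therefore $G_\delta$ in $K$. The set $f^{-1}(x)$ is $\sigma$-compact, because the $q_\ell$ are distinct. So $x$ is a $G_\delta$ point of $K$. Points of $L$ are $G_\delta$ because each $\overline L_\ell$ arises by identifying two points of a first countable compact space.

A compact space is Corson if and only if it has a point-separating family of continuous real functions, only countably many of which are non-zero at any given point. For $\widehat M$, take $e^{-\pi}$ and the functions $e^{-\pi}\cdot(g\circ\sigma_v)$, all set to $0$ at $t$. Here $g$ ranges over a countable separating family of continuous functions on the target of $\sigma_v$ that vanish at the default value. The countability condition holds because words have countable length.

Closed subspaces and continuous images of Corson compacta are Corson [8]. So each $\overline L_\ell$ has such a family. By subtracting constants, only countably many of which are non-zero, we may assume that its members vanish at $t$. Extend these functions by zero from each copy of $\overline L_\ell$ to $K$, and compose the functions on $\widehat M$ with the retraction. Together they show that $K$ is Corson. ∎

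### 5.3 Absorbing a branch

**Lemma 5.5.** *Let $O_0,O_1,\dots$ be disjoint non-empty open subsets of a compact space $Y$, and let $g_n:O_n\to O_{n+1}$ be homeomorphisms. Suppose $\theta:Y\to Y\setminus\bigcup_nO_n$ is a continuous retraction with $\theta g_n=\theta$ on $O_n$. Then the map equal to $g_n$ on each $O_n$, and to the identity elsewhere, is a homeomorphism $Y\to Y\setminus O_0$.*

*Proof.* Let $\chi:Y\to\alpha(\bigcup_nO_n)$ collapse the complement of the union to $\infty$. The map $(\theta,\chi)$ is continuous and injective, hence an embedding. Under this embedding, the given map is the restriction of the identity times the continuous shift induced by the $g_n$. So it is a continuous bijection of $Y$ onto $Y\setminus O_0$. ∎

Below, $\vee$ denotes the wedge at $t$.

**Lemma 5.6.**

1. *For each $\ell$, there is a homeomorphism $K\vee\overline L_\ell\cong K$ fixing $t$.*
2. *For each $x\in K-t$ and $j\in J$, there is an open set $O\subseteq K\setminus\{x,t\}$ with $(O\cup\{x,t\},x,t)\cong(\overline B_j,r,t)$, and a homeomorphism $K\to K\setminus O$ fixing $x$ and $t$.*

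*Proof.* (1) Apply Lemma 5.5 to $O_n=L_\ell\times\{n\}$, with $\theta=f$ on these sets. This retraction is continuous: it is induced by collapsing $\bigcup_nO_n$ to $\infty$ in the second factor of $\widehat M\times\alpha L$.

(2) First let $x=(w,p)\in M$. Fix any $n_0\in\mathbb N$, and put $v_n=w^\frown(p,j,n_0+n)$ and $O_n=C_{v_n}$. Let $g_n$ replace the prefix $v_n$ by $v_{n+1}$. Define $\theta(y)=(w,\rho_w(y))$ for $y\in\bigcup_nO_n$, and let $\theta$ be the identity on the rest of $\widehat M$.

The map $\theta$ preserves $\pi$. The composite $\sigma_u\theta$ is constant if $u$ extends some $v_n$, and equals $\sigma_u$ otherwise. So $\theta$ is continuous. Also $\theta g_n=\theta$, because $\gamma_{p,j}$ does not depend on $n$.

Lemma 5.5 gives a homeomorphism $g:\widehat M\to\widehat M\setminus O_0$. Since $f(L)$ misses every $O_n$, the set $O_0$ is open in $K$, and $g\times\mathrm{id}$ maps $K$ homeomorphically onto $K\setminus O_0$.

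Now let $x$ lie in a copy of $L_{(i,y)}$. Write $B_i=C_v$, and choose a preimage $x'\in C_v$ of $x$. Carry out the construction above at $x'$, with $n_0$ so large that no $O_n$ contains $y$. All the $O_n$ lie in $C_v$. So $g$ restricts to a homeomorphism $\overline B_i\to\overline B_i\setminus O_0$ fixing $r,y,t,x'$. It descends to the given copy of $\overline L_{(i,y)}$, and extends by the identity to $K$. ∎

**Proof of Theorem 5.1.** Put $Z_j=(K\vee\overline B_j)-r$. This space is not compact. We compute its cards.

* Let $x\in K-t$, and take $O$ from Lemma 5.6(2). The space $K-x$ is the union of its closed subsets $(K\setminus O)-x$ and $O\cup\{t\}$, which meet only in $t$. Hence
$$K-x\cong(K-x)\vee(\overline B_j-r)=Z_j-x.$$
* By Lemma 5.6(1), $Z_j-t=(K-t)\oplus L_{(j,t)}\cong K-t$.
* For $y\in B_j$, the space $Z_j-y$ is a card of $K\vee\overline L_{(j,y)}$, which is homeomorphic to $K$.

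So $Z_j$ is a proper reconstruction of $K$. The germ at infinity of $\alpha Z_j$ is that of $(\overline B_j,r)$. By Lemma 5.3 and Stone duality, the $Z_j$ are pairwise non-homeomorphic. The statement about the small case is Lemma 5.4. ∎

### 5.4 Proof of Theorem C

(1) There are $\mathfrak c$ pairwise non-homeomorphic non-empty closed subsets of the Cantor set [9]. So Theorem 5.1 gives a first countable Corson continuum $K$ with $\nu(K)\ge\mathfrak c$.

For the upper bound, let $X$ be first countable and compact. By Arhangel'skii's theorem, its cardinality, and hence its weight, is at most $\mathfrak c$ [10, §3.1]. Fix $x\in X$. Every proper reconstruction has the form $Z=(X-x)\cup\{z\}$.

Let $G\cup\{z\}$, with $G\subseteq X-x$, be a relatively compact cozero neighbourhood of $z$. The sets $\{z\}\cup(G\setminus C)$, with $C\subseteq X-x$ compact, form a base at $z$. So $G$ determines $Z$. The set $G$ is open and $\sigma$-compact, hence a countable union of basic open sets of $X$. There are at most $\mathfrak c^{\aleph_0}=\mathfrak c$ such sets.

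(2) Being connected, $K$ has no universal sequence. Suppose $Z$ is a proper reconstruction of $K\oplus K$. Then $\alpha Z/\{z,\infty\}\cong K\oplus K$ for every $z\in Z$. So $\alpha Z$ has two or three components. They are open, so none is a singleton.

Choosing $z$ in the component of $\infty$ shows that $\alpha Z$ has exactly two components. Choosing $z$ in the other component makes the quotient connected, which is a contradiction.

(3) Apply Theorem 5.1 to the one-point compactifications of discrete spaces of $\kappa$ different infinite cardinalities. ∎
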